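\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sg}{\mathrm S}
\newcommand{\TT}{\mathcal T}
\newcommand{\ca}{\mathfrak a}
\newcommand{\eps}{\epsilon}

\title{A full-order observer with optimal accuracy\\ for a continuous triangular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study observers for triangular systems of dimension $m$ whose nonlinearities are continuous but not Lipschitz. We show that a copy of the system with static output injection, hence of dimension $m$, can converge in a prescribed time and be input-to-state stable, whatever the modulus of continuity. Under small measurement noise, its error in each coordinate is the best that any estimator can guarantee for that modulus, up to a factor depending only on $m$. We also treat arbitrary matrices of H\"older exponents. The accuracy is then optimal under an explicit condition, and an example shows that without it no observer of this structure need be optimal.
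\end{abstract}

\section{Introduction}

When a uniformly observable system is written in triangular form, the nonlinearities are Lipschitz in the favorable cases, and a high gain observer applies \cite{GHO}. When the order of differential observability exceeds the state dimension, they may be only continuous \cite{BPAH}.

Bernard, Praly and Andrieu \cite{BPA} gave two finite-time observers for this continuous triangular form of dimension $m$. The first is homogeneous and has dimension $m$. It requires the $i$th nonlinearity to be H\"older in the $j$th variable with exponent at least $(m-i)/(m+1-j)$. The second needs only continuity and bounded trajectories, but it is a cascade of dimension $m(m+1)/2$. Their high gain observers, which give an arbitrarily small error, present the same alternative. Andrieu, Astolfi and Bernard \cite{AAB} later obtained global finite-time convergence under an incremental affine bound, by adding sliding-mode terms to the low-power structure of \cite{AM}, whose dimension is $2m-2$. The older design of \cite{BBD} has dimension $m$ but, as noted in \cite{BPA}, it lacks the regularity needed for the existence and robustness theory of differential inclusions.

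More is known for differentiators, that is, when the only perturbation is a bounded term in the last line. Levant's differentiator \cite{Lev} is exact in finite time, and its error under noise has the optimal order \cite{LLY}. Moreno \cite{Mor} obtained fixed-time convergence and input-to-state stability (ISS) with the bi-limit homogeneity of \cite{APA}. Seeber \cite{See} gave closed-form gain conditions for every order, and Seeber and Haimovich \cite{SH} recently constructed exactly optimal differentiators.

We show here that neither the H\"older restriction nor the additional states are needed. For every modulus of continuity, there is an observer of dimension $m$ which converges in a prescribed time and is ISS without restriction on the disturbances (Proposition \ref{p:cont}). Its accuracy under noise cannot be improved by any estimator, except by a factor depending only on $m$ (Proposition \ref{p:opt}). A linear observer of dimension $m$ similarly replaces the high gain cascade (Proposition \ref{p:lin}). To our knowledge these results are new.

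The idea is to replace the dilation of a homogeneous design by a family of functions, called a scale, which may give each line its own time constant. Correction terms written as compositions of scalar functions come from \cite{Lev,APA,Mor}, and superlinear terms for fixed-time convergence from \cite{APA,Mor}. The new ingredient is a shrinking polytope which traps the error for every scale, with gains that do not depend on the scale. We check its invariance face by face, in the usual way \cite{Bla}. It differs from the Lyapunov function with nonconvex sublevel sets used for the differentiator in \cite{See}.

\medskip\noindent\textit{Notations.}
\begin{enumerate}
\item $\Sg(x)=\{\operatorname{sign}x\}$ for $x\neq0$, and $\Sg(0)=[-1,1]$.
\item $\mathcal K_\infty$ is the set of increasing homeomorphisms of $\RR_+=[0,\infty)$.
\item Throughout, $m\geq2$ and
\begin{equation}\label{e:gains}
N=2^{m+5},\qquad \ell_0=1,\qquad \ell_i=N^{m+1-i}\,\ell_{i-1}\quad(1\le i\le m).
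\end{equation}
\end{enumerate}

\section{Continuous triangular form}

We consider the system
\begin{equation}\label{e:sys}
\dot z_i=z_{i+1}+\Phi_i(u,z_1,\dots,z_i)+w_i\quad(1\le i\le m),\qquad y=z_1+v,
\end{equation}
with the convention $z_{m+1}=0$. The function $\Phi$ is continuous. The input $u$ is known and takes values in a set $U$, while the disturbance $w$ and the noise $v$ are unknown. All three are measurable and locally bounded. Until Section \ref{s:relax}, solutions of \eqref{e:sys} are taken to be defined on $\RR_+$.

Our observers are \emph{injection observers}, as are the two observers of dimension $m$ in \cite{BPA}:
\begin{equation}\label{e:obs}
\dot{\hat z}_i\in\hat z_{i+1}+\Phi_i(u,\hat z_1,\dots,\hat z_i)-k_i(\hat z_1-y)\quad(1\le i\le m),
\end{equation}
with $\hat z_{m+1}=0$. We write $e=\hat z-z$ and $e_{m+1}=0$.

\begin{definition}
A \emph{scale} is a family $\rho=(\rho_1,\dots,\rho_{m+1})$ of continuous nondecreasing functions on $\RR_+$, positive on $(0,\infty)$, with $\rho_1(s)=s$ and $\rho_2,\dots,\rho_m\in\mathcal K_\infty$, such that
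\begin{itemize}
\item[(S1)] $\rho_{i-1}\,\rho_{i+1}\le\rho_i^2$ for $2\le i\le m$;
\item[(S2)] $\rho_{i+1}/\rho_i^2$ is nonincreasing on $(0,\infty)$ for $1\le i\le m$.
\end{itemize}
\end{definition}

One should think of $\rho_i(s)$ as the size of $e_i$ when $e_1$ has size $s$. Then $\rho_{i+1}/\rho_i$ is the speed of the $i$th line, and (S1) says that each line is at least as fast as the next. In a homogeneous design, (S1) is an equality. The link between the scale and the nonlinearities is the following.

\medskip\noindent\textbf{Property $\mathcal D(\rho,s)$.} \emph{For all $i$, all $u\in U$ and all $z,z'\in\RR^m$ such that $|z_j-z'_j|\le\rho_j(s)$ for $j\le i$,}
\[
|\Phi_i(u,z_1,\dots,z_i)-\Phi_i(u,z'_1,\dots,z'_i)|\le\rho_{i+1}(s).
\]

Section \ref{s:scale} gives an error bound for every scale. We then choose the scale for a modulus of continuity (Section \ref{s:cont}), for linear corrections (Section \ref{s:lin}) and for H\"older nonlinearities (Section \ref{s:hol}). Section \ref{s:relax} removes the global assumptions, and Section \ref{s:ex} returns to the example of \cite{BPA}.

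\section{Observer associated with a scale}\label{s:scale}

Given a scale, we take in \eqref{e:obs}
\begin{equation}\label{e:k}
k_i(x)=\ell_i\,\rho_{i+1}(|x|)\,\Sg(x).
\end{equation}
Only $k_m$ can be set-valued, and only at $0$. The right-hand side of \eqref{e:obs} is locally bounded, measurable in $t$ and upper semicontinuous in $\hat z$, with nonempty compact convex values. So absolutely continuous solutions exist and can be continued as long as they stay bounded \cite{Fil}. Convergence times are measured by the Stieltjes integrals
\[
\TT(s,s')=\sum_{i=1}^m\int_s^{s'}\frac{d\rho_i}{\rho_{i+1}}.
\]

\begin{proposition}\label{p:main}
Let $\rho$ be a scale and $0<\sigma_*\le\sigma_0$. Assume that $\mathcal D(\rho,s)$ holds for all $s\in[\sigma_*,\sigma_0]$ and that, for all $i$ and $t$,
\begin{equation}\label{e:data}
|v(t)|\le\frac{\sigma_*}{N},\qquad |w_i(t)|\le\rho_{i+1}(\sigma_*),\qquad |e_i(0)|\le\tfrac12\ell_{i-1}\rho_i(\sigma_0).
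\end{equation}
Define $\sigma(t)\in[\sigma_*,\sigma_0]$ by $\TT(\sigma(t),\sigma_0)=\min\{t,\TT(\sigma_*,\sigma_0)\}$. Then every maximal solution of \eqref{e:obs}, \eqref{e:k} is defined on $\RR_+$ and satisfies
\[
|e_i(t)|\le\ell_{i-1}\,\rho_i(\sigma(t))\qquad(1\le i\le m,\ t\ge0).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the polytope.} Let
\[
b_i(t)=\ell_{i-1}\rho_i(\sigma(t))\quad(i\le m+1),\qquad g_i=\frac{b_{i+1}}{b_i}\quad(i\le m),\qquad \bar e_i=\frac{e_i}{b_i}.
\]
By (S1) and \eqref{e:gains},
\begin{equation}\label{e:sep}
g_i\le g_{i-1}/N\qquad(2\le i\le m).
\end{equation}
For $t<t'$ and $i\le m$, we have
\[
0\le\rho_i(\sigma(t))-\rho_i(\sigma(t'))\le\rho_{i+1}(\sigma(t))\,\TT(\sigma(t'),\sigma(t))\le\rho_{i+1}(\sigma(t))\,(t'-t).
\]
Thus $b_i$ is Lipschitz. Moreover $g_ib_i$ is nonincreasing in $t$ and, by (S2), $g_i/b_i$ is nondecreasing. So the increments of $\log g_i$ are bounded in absolute value by those of $\log b_i$. Hence $g_i$ is Lipschitz too and, almost everywhere,
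\begin{equation}\label{e:slow}
|\dot b_i|\le b_{i+1}/N,\qquad|\dot g_i|\le g_i|\dot b_i|/b_i\qquad(i\le m).
\end{equation}
Set
\[
\xi_1=e_1,\qquad\xi_i=e_i-2g_ie_{i-1}\quad(2\le i\le m),\qquad c_i=1-2^{i-m-1}+\frac{16}N\quad(i\le m+1).
\]
The numbers $c_i$ decrease with $i$ and satisfy
\begin{equation}\label{e:c}
c_1=1-\frac{16}N,\quad c_2=1-\frac{48}N,\quad c_m=\frac12+\frac{16}N,\quad c_{m+1}>0,\quad 1+c_{i+1}-2c_i=-\frac{16}N.
\end{equation}
We will prove that
\begin{equation}\label{e:poly}
|\xi_i(t)|\le c_i\,b_i(t)\qquad(1\le i\le m)
\end{equation}
for all $t$. For $i\ge2$ we have $\xi_i/b_i=\bar e_i-2(g_i/g_{i-1})\bar e_{i-1}$. So \eqref{e:data} and \eqref{e:sep} give $|\xi_i(0)|/b_i(0)\le\frac12+\frac1N$ for all $i$, and \eqref{e:poly} holds at $t=0$.

\emph{Step 2: estimates near the polytope.} Consider a time at which
\begin{equation}\label{e:near}
|\xi_i|\le(c_i+1/N)\,b_i\qquad(1\le i\le m).
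\end{equation}
Then $|\bar e_1|\le1-15/N$. Induction on $i$ with \eqref{e:sep} gives
\begin{equation}\label{e:box}
|\bar e_i-\xi_i/b_i|\le2/N,\qquad|\bar e_i|\le c_i+3/N\le1\qquad(1\le i\le m).
\end{equation}
The last bound also holds for $\bar e_{m+1}=0$.

In particular $|e_j|\le\ell_{i-1}\rho_j(\sigma)$ for $j\le i$. Cut the segment from $z$ to $\hat z$ into $\ell_{i-1}$ equal pieces and apply $\mathcal D(\rho,\sigma)$ to each. This gives $|\Phi_i(u,\hat z)-\Phi_i(u,z)|\le\ell_{i-1}\rho_{i+1}(\sigma)\le b_{i+1}/N$. Also $|w_i|\le b_{i+1}/N$. The error therefore satisfies
\begin{equation}\label{e:err}
\dot e_i=b_{i+1}\,(\bar e_{i+1}-\chi_i+d_i),\qquad|d_i|\le2/N,
\end{equation}
where $b_{i+1}\chi_i$ is the value taken in $k_i(x)$, and $x=e_1-v$.

We have $|x|\le\sigma$, so $|\chi_i|\le1$. Put $\chi_0=x/\sigma$. If $x\ne0$, all the $\chi_i$ have the sign of $x$, and (S2) gives
\begin{equation}\label{e:chi}
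|\chi_i|=\frac{\rho_{i+1}(|x|)}{\rho_{i+1}(\sigma)}\ge\left(\frac{\rho_i(|x|)}{\rho_i(\sigma)}\right)^2=\chi_{i-1}^2\qquad(1\le i\le m).
\end{equation}
For $x>0$ we obtain $-1\le2\chi_{i-1}-\chi_i\le2\chi_{i-1}-\chi_{i-1}^2\le1$, and the case $x<0$ is symmetric. For $x=0$ we have $\chi_{i-1}=0$. So in all cases
\begin{equation}\label{e:key}
|2\chi_{i-1}-\chi_i|\le1\qquad(2\le i\le m).
\end{equation}

\emph{Step 3: the faces.} Take a time at which \eqref{e:near} holds and the derivatives exist. Suppose first that $\xi_1>c_1b_1$. Then $x\ge(1-17/N)\sigma>0$, so $\chi_1\ge1-34/N$ by \eqref{e:chi}. From \eqref{e:slow}, \eqref{e:box} and \eqref{e:err},
\[
\frac{d}{dt}(\xi_1-c_1b_1)\le b_2\Big(c_2+\frac3N-1+\frac{34}N+\frac2N+\frac1N\Big)=-\frac{8b_2}N<0.
\]
Suppose next that $\xi_i>c_ib_i$ for some $i\ge2$. Then $\bar e_i\ge c_i-2/N$. Since $g_ib_i=b_{i+1}$,
\[
\frac d{dt}(\xi_i-c_ib_i)=b_{i+1}\big[\bar e_{i+1}-2\bar e_i+(2\chi_{i-1}-\chi_i)+d_i-2d_{i-1}\big]-2\dot g_ie_{i-1}-c_i\dot b_i.
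\]
By \eqref{e:box}, \eqref{e:key} and \eqref{e:c}, the bracket is at most
\[
c_{i+1}+\frac3N-2c_i+\frac4N+1+\frac6N=-\frac3N.
\]
By \eqref{e:slow} and \eqref{e:sep}, the last two terms together are at most $(2g_i/g_{i-1}+1)|\dot b_i|\le2b_{i+1}/N$. So this derivative is negative too. The same computations apply to $-\xi_i$.

\emph{Step 4: invariance.} Suppose that \eqref{e:poly} holds on $[0,t_1]$. By continuity, \eqref{e:near} holds on some interval $[t_1,t_2]$ with $t_2>t_1$. On this interval the absolutely continuous functions $\max\{\pm\xi_i-c_ib_i,0\}$ start from $0$ and, by Step 3, are nonincreasing. So \eqref{e:poly} holds on $[0,t_2]$. Being a closed condition, it holds as long as the solution exists. Then \eqref{e:box} gives $|e_i|\le b_i$, which also rules out finite escape.
\end{proof}

\section{Finite-time observer for continuous nonlinearities}\label{s:cont}

We call \emph{modulus} a continuous concave function $\omega$ on $\RR_+$ with $\omega(0)=0$ and $\omega(r)\ge r$. Such a function is increasing and subadditive, and $\omega(r)/r$ is nonincreasing. Let $\mathcal C(\omega)$ be the class of all $\Phi$ such that, for all $i$, $u\in U$, $z$ and $z'$,
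\[
|\Phi_i(u,z_1,\dots,z_i)-\Phi_i(u,z'_1,\dots,z'_i)|\le\omega\Big(\max_{j\le i}|z_j-z'_j|\Big).
\]
Every $\Phi$ which is uniformly continuous in $z$, uniformly in $u$, belongs to such a class. Indeed its least modulus of continuity $\omega_0$ is nondecreasing and subadditive, and one can take $\omega(r)=r+\inf_{\delta>0}(1+r/\delta)\,\omega_0(\delta)$.

Choose $M>0$ and $R\in(0,\infty]$. Define $\rho_1(s)=s$ and, for $1\le i\le m$,
\begin{equation}\label{e:theta}
\rho_{i+1}=\theta_i\circ\rho_i,\qquad
\theta_i(r)=\max\Big\{\omega(r),\ r\Big(\frac Mr\Big)^{\frac1{m+1-i}},\ r\Big(\frac rR\Big)^{\frac1i}\Big\}.
\end{equation}
These functions are extended by continuity at $0$, so that $\theta_m(0)=M$. The third term is zero when $R=\infty$. The second term alone would give Levant's differentiator.

We say that $(v,w)$ is \emph{$\eps$-admissible} if $|v|\le\eps$, $w_1=\dots=w_{m-1}=0$ and $|w_m|\le M$.

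\begin{proposition}\label{p:cont}
The family \eqref{e:theta} is a scale, and $\TT_0(s)=\TT(0,s)$ is finite for all $s$. For every $\Phi\in\mathcal C(\omega)$, all solutions of \eqref{e:obs}, \eqref{e:k} have the following properties.
\begin{itemize}
\item[a)] Let $v$ and $w$ be bounded, and let $\sigma_*,\sigma_0\ge0$ be the least numbers satisfying \eqref{e:data}. Then, for all $t\ge0$,
\[
|e_i(t)|\le\ell_{i-1}\,\rho_i\Big(\max\big\{\sigma_*,\ \TT_0^{-1}\big(\max\{\TT_0(\sigma_0)-t,0\}\big)\big\}\Big).
\]
\item[b)] If $(v,w)$ is $\eps$-admissible, then $|e_i(t)|\le\ell_{i-1}\rho_i(N\eps)$ for $t\ge\TT_0(\sigma_0)$. In particular, $\hat z=z$ from that time on if $\eps=0$.
\item[c)] Given $T>0$, we have $\sup_s\TT_0(s)\le T$ for all $R$ small enough.
\end{itemize}
\end{proposition}

Item a) is an ISS estimate with no bound imposed on $w_m$, unlike the estimates in \cite{BPA} for the discontinuous observers.

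\begin{proof}
Each $\theta_i$ is continuous, increasing and unbounded, and $\theta_i(0)=0$ for $i<m$. Also $\theta_i(r)/r^2$ is nonincreasing, which is (S2). Fix $s>0$ and let $\gamma_i=\rho_{i+1}/\rho_i\ge1$. For $i<m$, \eqref{e:theta} gives
\[
\frac{\omega(\rho_{i+1})}{\rho_{i+1}}\le\frac{\omega(\rho_i)}{\rho_i}\le\gamma_i,\qquad
\frac M{\rho_{i+1}}=\frac{M}{\gamma_i\rho_i}\le\gamma_i^{m-i},\qquad
\frac{\rho_{i+1}}R=\frac{\gamma_i\rho_i}R\le\gamma_i^{i+1}.
\]
Hence $\gamma_{i+1}\le\gamma_i$, which is (S1). Since $\rho_1\le\dots\le\rho_i$ and $\omega(\rho_i)\le\rho_{i+1}$, Property $\mathcal D(\rho,s)$ holds for all $s$.

Next, $\TT_0(s)=\sum_i\int_0^{\rho_i(s)}dr/\theta_i(r)$ and, for every $r_0>0$,
\[
\int_0^{r_0}\frac{dr}{\theta_i(r)}\le(m+1-i)\Big(\frac{r_0}M\Big)^{\frac1{m+1-i}},\qquad
\int_{r_0}^\infty\frac{dr}{\theta_i(r)}\le i\Big(\frac R{r_0}\Big)^{\frac1i}.
\]
The first bound shows that $\TT_0$ is finite. Taking $r_0=\sqrt R$ gives c).

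For a), the numbers $\sigma_*$ and $\sigma_0$ exist because the $\rho_i$ are unbounded. Apply Proposition \ref{p:main} to $\sigma_*+\eta$ and $\max\{\sigma_0,\sigma_*+\eta\}$, and let $\eta\downarrow0$. For b), note that $\sigma_*\le N\eps$ because $\rho_{m+1}(0)=M$.
\end{proof}

The dimension $m$ is minimal among finite-time observers whose estimate is a locally Lipschitz function of their state. Indeed, with a state of lower dimension the estimates lie in a Lebesgue null set. For $\Phi=0$ and $w=0$, almost every solution avoids this set at all integer times. If the estimate may also depend on $y$, in a locally Lipschitz way, the same argument gives the lower bound $m-1$.

We now compare b) with what is possible at all. An \emph{estimator} is any map from $(u,y)$ to a function $\hat z$ of time. It may depend on $\Phi$, $M$ and $\eps$, and it need not be causal or finite-dimensional. For a class $\mathcal F$ of nonlinearities, let
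\[
E_i(\mathcal F,\eps)=\sup_{\Phi\in\mathcal F}\ \inf_{\text{estimators}}\ \sup\ \limsup_{t\to\infty}|\hat z_i(t)-z_i(t)|.
\]
The inner supremum is over all inputs, all $\eps$-admissible $(v,w)$ and all solutions of \eqref{e:sys}. The input set $U$ is regarded as part of $\Phi$.

\begin{proposition}\label{p:opt}
Let $\rho$ be the scale \eqref{e:theta} with $R=\infty$. For all $\omega$, $M$, $\eps>0$ and $i\le m$,
\[
\tfrac12\,\rho_i(\eps)\ \le\ E_i(\mathcal C(\omega),\eps)\ \le\ N\ell_{i-1}\,\rho_i(\eps).
\]
The observer of Proposition \ref{p:cont}, which does not depend on $\eps$, meets the upper bound in finite time. It does so for all $\eps$ if it is built with $R=\infty$, and whenever $\rho_m(N\eps)\le R$ otherwise.
\end{proposition}

For instance, if $\omega(r)=r^\alpha$ near $0$, the optimal error is of order $\eps^{q_i}$, with $q_1=1$ and $q_{i+1}=q_i\min\{\alpha,\frac{m-i}{m+1-i}\}$. If $\omega(r)=1/\log(1/r)$ near $0$, it is of order $1/\log(1/\eps)$ on $z_2$, of order $1/\log\log(1/\eps)$ on $z_3$, and so on.

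\begin{proof}
For $R=\infty$, $\theta_i(r)/r$ is nonincreasing, so $\rho_i(N\eps)\le N\rho_i(\eps)$. The upper bound follows from Proposition \ref{p:cont}\,b). For finite $R$, the third term in \eqref{e:theta} is at most $\omega(r)$ when $r\le R$. So the scale is unchanged on $[0,N\eps]$ if $\rho_m(N\eps)\le R$.

For the lower bound we use two indistinguishable solutions, as is customary for differentiators \cite{LLY,SH}. Suppose that $\Phi(u,0)=0$ and that \eqref{e:sys} has a solution with admissible $w$ and $|z_1|\le\eps$. With $v=-z_1$, it gives the same output $y=0$ as the zero solution. Hence, for any class $\mathcal F$ containing $\Phi$,
\begin{equation}\label{e:two}
E_i(\mathcal F,\eps)\ge\tfrac12\limsup_{t\to\infty}|z_i(t)|.
\end{equation}

Take $U=[-1,1]^m$ and $\Phi_i=u_i\,\omega(|z_i|)$, which is in $\mathcal C(\omega)$ by subadditivity. Evaluate $\rho_j$ and $\gamma_j=\rho_{j+1}/\rho_j$ at $\eps$. Let $n$ be the first index such that $\gamma_n=(M/\rho_n)^{1/(m+1-n)}$, with $n=m+1$ if there is none. For $j<n$ we have $\rho_{j+1}=\omega(\rho_j)$.

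If $\gamma_j=(M/\rho_j)^{1/(m+1-j)}$ with $j<m$, then $(M/\rho_{j+1})^{1/(m-j)}=\gamma_j$. By \eqref{e:theta} and (S1), this number equals $\gamma_{j+1}$. So, if $n\le m$, we have $\rho_j=\rho_n\gamma_n^{j-n}$ for $j\ge n$, and $\rho_n\gamma_n^{m+1-n}=M$. Now set
\[
\begin{aligned}
z_j&=\rho_j,& u_j&=-z_{j+1}/\rho_{j+1}&&\text{for }j<n,\\
z_j&=\frac{d^{\,j-n}}{dt^{\,j-n}}\big(\rho_n\cos\gamma_nt\big),&u_j&=0&&\text{for }n\le j\le m,
\end{aligned}
\]
and $w_m=\dot z_m$. This is a solution with $u\in U$, $|w_m|\le M$, $|z_1|\le\eps$ and $\limsup|z_j|=\rho_j$ for all $j$. We conclude with \eqref{e:two}.
\end{proof}

\section{Linear observer}\label{s:lin}

If a small residual error is acceptable, the scale can be frozen at one level. The corrections are then linear, with a separate time constant for each line.

\begin{proposition}\label{p:lin}
Let $\Phi\in\mathcal C(\omega)$, let $\rho$ be given by \eqref{e:theta}, and let $\varsigma>0$. Take $k_i(x)=\ell_i\rho_{i+1}(\varsigma)\,x/\varsigma$ in \eqref{e:obs}. If $|v|\le\varsigma/N$ and $|w_i|\le\rho_{i+1}(\varsigma)$ for all $i$, then
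\[
|e_i(t)|\le\ell_{i-1}\rho_i(\varsigma)\max\{1,\lambda\exp(-t/\tau)\},
\]
where $\tau=\sum_{j=1}^m\rho_j(\varsigma)/\rho_{j+1}(\varsigma)$ and $\lambda=\max_j2|e_j(0)|/(\ell_{j-1}\rho_j(\varsigma))$.
\end{proposition}

The residual error tends to $0$ with $\varsigma$. This is what the high gain cascade of \cite{BPA} achieves with $m(m+1)/2$ states. For $R=\infty$ and $\varsigma=N\eps$, the residual error also meets the upper bound of Proposition \ref{p:opt}.

\begin{proof}
The functions $\tilde\rho_i(s)=\rho_i(\varsigma)s/\varsigma$ form a scale, for which $\TT(s,s')=\tau\log(s'/s)$. Since $\omega(\mu r)\le\mu\,\omega(r)$ for $\mu\ge1$, Property $\mathcal D(\tilde\rho,s)$ holds for $s\ge\varsigma$. Apply Proposition \ref{p:main} with $\sigma_*=\varsigma$ and $\sigma_0=\varsigma\max\{1,\lambda\}$.
\end{proof}

\section{H\"older nonlinearities}\label{s:hol}

A single modulus ignores the fact that the regularity may vary with the line and the variable. As in \cite{BPA}, let $\mathcal P(\alpha,\ca)$, with $\ca>0$, be the class of all $\Phi$ such that
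\[
|\Phi_i(u,z_1,\dots,z_i)-\Phi_i(u,z'_1,\dots,z'_i)|\le\ca\sum_{j=1}^i|z_j-z'_j|^{\alpha_{ij}}.
\]
We allow any $\alpha_{ij}\in(0,1]$ for $i<m$ and any $\alpha_{mj}\in[0,1]$. Consider the vectors $p\in\RR_+^{m+1}$ such that
\begin{equation}\label{e:lp}
p_1=1,\quad p_{m+1}=0,\quad2p_i\le p_{i-1}+p_{i+1}\ \ (2\le i\le m),\quad p_{i+1}\le\alpha_{ij}p_j\ \ (j\le i<m).
\end{equation}
They form a compact set, closed under componentwise maximum. This set contains $(1,\mu,\dots,\mu^{m-1},0)$ for small $\mu>0$. So it has a greatest element, which we denote by $p$ from now on. We have $p_m>0$, and convexity gives
\begin{equation}\label{e:conv}
0<p_{i+1}\le\frac{m-i}{m+1-i}\,p_i\qquad(i<m).
\end{equation}
For $L\ge\max\{1,m\ca,M\}$, define
\begin{equation}\label{e:hol}
\rho_i(s)=L^{i-1}s^{p_i}\quad(s\le1),\qquad\rho_i(s)=L^{i-1}s^{i}\quad(s\ge1).
\end{equation}

\begin{proposition}\label{p:hol}
The family \eqref{e:hol} is a scale. For every $\Phi\in\mathcal P(\alpha,\ca)$, the observer \eqref{e:obs}, \eqref{e:k} satisfies the estimate of Proposition \ref{p:cont}\,a). If $(v,w)$ is $\eps$-admissible with $0\le\eps\le1/N$, then, for all initial conditions,
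\[
|e_i(t)|\le\ell_{i-1}L^{i-1}(N\eps)^{p_i}\qquad\text{for }t\ge m(m+1)/L.
\]
\end{proposition}

\begin{proof}
(S1) follows from the convexity of $p$. (S2) follows from $p_{i+1}\le2p_i$ and $i+1\le2i$. For $j\le i\le m$, \eqref{e:lp} gives $\rho_j(s)^{\alpha_{ij}}\le\rho_{i+1}(s)/L$, both for $s\le1$ and for $s\ge1$. As $L\ge m\ca$, Property $\mathcal D(\rho,s)$ holds for all $s$. Finally $\rho_{m+1}(0)=L^m\ge M$ and, by \eqref{e:conv},
\[
\TT(0,\infty)=\frac1L\sum_{i=1}^m\Big(\frac{p_i}{p_i-p_{i+1}}+i\Big)\le\frac{m(m+1)}L.
\]
We conclude as in Proposition \ref{p:cont}.
\end{proof}

The restriction $\alpha_{ij}\ge(m-i)/(m+1-j)$ of \cite{BPA} holds exactly when $p_i=(m+1-i)/m$ for all $i$. In that case our corrections have, near the origin, the exponents of their observer of degree $-1$. Otherwise the graph of $p$ is a broken line.

Call $i\in\{2,\dots,m\}$ a \emph{corner} if $2p_i<p_{i-1}+p_{i+1}$. At a corner, $p_i=\alpha_{i-1,j}\,p_j$ for some $j<i$, since otherwise $p_i$ could be increased. We say that $\alpha$ is \emph{regular} if, at each corner $i$, such a $j$ can be chosen so that $j\le i-2$, or $j=1$, or $j$ is itself a corner.

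For example, $\alpha$ is regular as soon as $\alpha_{ii}\ge\frac{m-i}{m+1-i}$ for $2\le i<m$, whatever the other exponents. Indeed, $p_{i+1}=\alpha_{ii}p_i$ then forces equality in \eqref{e:conv}. So $p$ is affine on $\{i,\dots,m+1\}$, and $i+1$ is not a corner.

\begin{proposition}\label{p:hollow}
If $\alpha$ is regular, there is $c>0$ such that $E_i(\mathcal P(\alpha,\ca),\eps)\ge c\,\eps^{p_i}$ for all $i$ and all small $\eps$. The exponents in Proposition \ref{p:hol} are thus optimal among all estimators.
\end{proposition}

The proof is in Appendix \ref{a:low}. Regularity cannot be dropped, and the obstruction lies in the structure \eqref{e:obs}. To see this, take
\begin{equation}\label{e:exc}
m=3,\quad\ca=M=1,\quad\alpha_{11}=\alpha_{21}=1,\quad\alpha_{22}=\mu\in(0,\tfrac12),\quad\alpha_{3j}=0.
\end{equation}
Then $p=(1,\frac1{2-\mu},\frac\mu{2-\mu},0)$, and $\frac\mu{1+\mu}>p_3$.

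\begin{proposition}\label{p:exc}
In the case \eqref{e:exc}, the following holds.
\begin{itemize}
\item[a)] $E_3(\mathcal P(\alpha,1),\eps)\le C\eps^{\mu/(1+\mu)}$ for some $C$ and all small $\eps$.
\item[b)] Let $\Phi=(0,u|z_2|^\mu,0)$ and $U=[-1,1]$. Consider an observer \eqref{e:obs} with $k_1,k_2$ continuous, odd and nondecreasing, and $k_3(x)=\kappa(|x|)\Sg(x)$ with $\kappa$ continuous, nondecreasing and positive. Assume that $e=0$ is Lyapunov stable when $z=0$, $u=1$, $v=0$ and $w=0$. Then there are $c>0$ and $\eps_n\downarrow0$ such that, for each $n$, some solution with $\eps_n$-admissible $(v,w)$ has $\limsup_{t\to\infty}|e_3(t)|\ge c\,\eps_n^{p_3}$.
\end{itemize}
\end{proposition}

So here $p_3$ is the best exponent for injection observers of this type, but not for all estimators. The proof, in Appendix \ref{a:exc}, also shows that the observer of degree $-1$ of \cite{BPA} is unstable for this system, whatever its positive gains.

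\section{Relaxing the global assumptions}\label{s:relax}

If a solution of \eqref{e:sys} is not complete, the pointwise estimates hold on its interval of existence, with the same proofs.

\emph{Bounded trajectories.} Let $\Phi$ be merely continuous, and assume that the components of $u$ and $z$ are bounded by a known number $B$, as for the cascades of \cite{BPA}. Let $\operatorname{sat}_B$ clip each component to $[-B,B]$. The function $\Phi^B(u,z)=\Phi(\operatorname{sat}_Bu,\operatorname{sat}_Bz)$ is triangular and uniformly continuous, and $z$ solves \eqref{e:sys} with $\Phi^B$ in place of $\Phi$. So Propositions \ref{p:cont} and \ref{p:lin} apply, with $\Phi^B$ in the observer and any initial estimate. Likewise, Proposition \ref{p:hol} needs the H\"older bounds only on the box.

\emph{Unknown bound.} Knowledge of $B$ can be traded for a switching sequence of observers, a device used for instance in \cite{BT}. Let $B_n\uparrow\infty$. On $[n,n+1)$, use the observer of Proposition \ref{p:cont} for $\Phi^{B_n}$, with $T=1$. Its solutions exist on $[n,n+1]$ by item a), where $\Phi-\Phi^{B_n}$ is counted as a disturbance. Assume that $(v,w)$ is $0$-admissible and that, for all $n\ge n_0$, the components of $u$ and $z$ are bounded by $B_n$ on $[n,n+1]$. Then $e(n_0+1)=0$, and $e$ stays at zero because $\sigma_0=0$ at every later stage.

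This gives finite-time convergence in dimension $m$ for every continuous $\Phi$ and every bounded trajectory. With $B_n=\exp(n^2)$, it also covers all solutions with bounded input when $\Phi$ has affine growth in $z$, and so under an incremental affine bound as in \cite{AAB}. The corrections now depend on time, and we claim no noise estimate uniform in time.

Without uniform continuity, such an estimate is in fact impossible in general. For $m=2$ and $\Phi=(\sin z_1^2,0)$, there are equilibria arbitrarily close in $z_1$ and at distance $2$ in $z_2$. So $E_2(\{\Phi\},\eps)\ge1$ for all $\eps>0$.

\section{Example}\label{s:ex}

The example of \cite{BPA} has $m=4$, $\Phi_1=\Phi_2=0$,
\[
\Phi_3=5u\,|z_3+z_1|^{4/5}\,|z_1|^{1/5}\operatorname{sign}z_1,
\]
and $\Phi_4$ continuous. After saturation, it belongs to some $\mathcal P(\alpha,\ca)$ with $\alpha_{31}=\frac15$, $\alpha_{33}=\frac45$, $\alpha_{4j}=0$ and the other exponents equal to $1$. The homogeneous observer would need $\alpha_{31}\ge\frac14$, and the cascade used in \cite{BPA} has dimension $7$.

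Here \eqref{e:lp} gives $p=(1,\frac{11}{15},\frac7{15},\frac15,0)$. By Proposition \ref{p:hol}, an observer of dimension $4$ converges in a prescribed time if, near the origin, the exponents $(\frac34,\frac12,\frac14,0)$ of the corrections are replaced by $(\frac{11}{15},\frac7{15},\frac15,0)$. Under noise, its errors are of order at most $\eps$, $\eps^{11/15}$, $\eps^{7/15}$ and $\eps^{1/5}$. The only corner is $i=4$, with $j=1$. So $\alpha$ is regular, and these orders are optimal for the class.

\section{Conclusion}

A triangular form with uniformly continuous nonlinearities, or with continuous nonlinearities and a known bound on the trajectories, admits a robust finite-time observer of its own dimension. For each modulus of continuity, its accuracy has the optimal order. Table \ref{t:comp} compares it with the earlier finite-time designs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|p{5.4cm}|l|}
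\hline
Observer & Dimension & Assumption & Convergence\\ \hline
Homogeneous \cite{BPA} & $m$ & H\"older, $\alpha_{ij}\ge\frac{m-i}{m+1-j}$ & finite time\\
Cascade \cite{BPA} & $m(m+1)/2$ & continuous, bounded trajectories & finite time\\
Low-power \cite{AAB} & $2m-2$ & incremental affine bound & finite time\\
Proposition \ref{p:cont} & $m$ & uniformly continuous, or continuous with bounded trajectories & prescribed time\\ \hline
\end{tabular}
\caption{Finite-time observers for the continuous triangular form.}\label{t:comp}
\end{table}

Three limitations remain. Our corrections use a modulus of continuity of $\Phi$, whereas the gains of the cascade of \cite{BPA} and of \cite{AAB} use only bounds. The gains \eqref{e:gains} were chosen for a short proof and are far too large for practical use. Finally, for non-regular H\"older matrices we have not determined the optimal exponents among all estimators. Proposition \ref{p:exc} shows that reaching them may require a different observer structure.

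\appendix

\section{Proof of Proposition \ref{p:hollow}}\label{a:low}

By \eqref{e:two}, it suffices to find $\Phi\in\mathcal P(\alpha,\ca)$ with $\Phi(u,0)=0$, and a solution with admissible $w$, $|z_1|\le\eps$ and $\limsup|z_i|\ge\frac34c\,\eps^{p_i}$. The constant $c\le\min\{\frac14,M\}$ is fixed at the end, independently of $\eps$.

\emph{Blocks.} Let $1=a_0<a_1<\dots<a_{\bar n}=m+1$ be the list made of $1$, the corners and $m+1$. Block $n$ consists of the indices $a_n\le i<a_{n+1}$. On $\{a_n,\dots,a_{n+1}\}$, $p$ is affine with slope $-\nu_n$, and $\nu_0>\nu_1>\dots>0$. Put $f_n=\eps^{-\nu_n}$.

When working on block $n$, we write $a=a_n$, $a'=a_{n+1}$ and $d=a'-a$. We set, for $t\in\RR$,
\[
\zeta_n(t)=c\,\eps^{p_a}(2+\cos f_nt),\qquad z_{a+l}=\zeta_n^{(l)}+\psi_n^{(l)}\quad(0\le l<d).
\]
For $1\le l\le d$, $\zeta_n^{(l)}$ is a sinusoid of amplitude $c\,\eps^{p_{a+l}}$. The correction $\psi_n$ will satisfy
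\begin{equation}\label{e:psi}
|\psi_n^{(l)}|\le\tfrac14c\,\eps^{p_{a+l}}\qquad(0\le l<d).
\end{equation}
This gives $\frac34c\,\eps^{p_a}\le z_a\le4c\,\eps^{p_a}$, hence $|z_1|\le\eps$, and the required bounds on $\limsup|z_i|$.

All the lines of a block except the last hold with $\Phi_i=0$. In the last block we take $\psi_n=0$, $\Phi_m=0$ and $w_m=\zeta_n^{(d)}$, so that $|w_m|\le M$. We treat the other blocks in decreasing order. For such a block, $z_{a'}$ is already defined, and
\[
\delta:=\dot z_{a'-1}-z_{a'}=\psi_n^{(d)}-F,\qquad F=z_{a'}-\zeta_n^{(d)},\qquad|F|\le5c\,\eps^{p_{a'}}.
\]
Let $j$ be the index given by regularity at the corner $a'$, and let $\mu=\alpha_{a'-1,j}=p_{a'}/p_j\in(0,1)$. Take $\Phi_{a'-1}=\ca\,u_{a'-1}|z_j|^\mu$ with $|u_{a'-1}|\le1$. A suitable measurable input exists provided that, almost everywhere,
\begin{equation}\label{e:need}
|\delta|\le\ca\,|z_j|^\mu.
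\end{equation}
So $\delta$ has to vanish near the zeros of $z_j$.

\emph{The corrections.} If $j$ is the first index of a block, take $\psi_n=0$ and $\mathcal Z_n=\emptyset$. Otherwise $j\le a'-2$, and $j$ belongs to a block $n'\le n$. The uncorrected part $\zeta_{n'}^{(j-a_{n'})}$ of $z_j$ is then a sinusoid of frequency $f_{n'}$. Let
\[
h=1/f_{n'}\quad\text{if }n'<n,\qquad h=\vartheta/f_n\quad\text{if }n'=n,
\]
where $\vartheta\le1$ is chosen below. Let $\mathcal Z_n$ be the union of the intervals $[t_q,t_q+h]$ centered at the zeros of this sinusoid. The intervals $[t_q,t_q+2h]$ are disjoint. Fix a smooth function $\phi$ equal to $1$ on $[0,1]$ and to $0$ on $[\frac32,2]$. Set
\[
\psi_n(t)=\phi\Big(\frac{t-t_q}h\Big)\int_{t_q}^t\frac{(t-s)^{d-1}}{(d-1)!}F(s)\,ds\quad\text{on }[t_q,t_q+2h],
\]
and $\psi_n=0$ elsewhere. Then $\psi_n^{(d-1)}$ is Lipschitz and $\delta=0$ almost everywhere on $\mathcal Z_n$. By Leibniz' rule, there is $C_0\ge1$, depending only on $m$, such that
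\begin{equation}\label{e:leib}
|\psi_n^{(l)}|\le C_0\,c\,\eps^{p_{a'}}h^{d-l}=C_0\,c\,\eps^{p_{a+l}}(f_nh)^{d-l}\qquad(0\le l\le d).
\end{equation}
Take $\vartheta=1/(8C_0)$. For small $\eps$ we have $f_nh\le\vartheta$ in both cases, since $f_n/f_{n'}\to0$ when $n'<n$. Thus \eqref{e:psi} holds, and $|\delta|\le(C_0+5)\,c\,\eps^{p_{a'}}$.

\emph{Verification of \eqref{e:need}.} All the blocks are now defined. Outside $\mathcal Z_n$, the ratio $|z_j|/(c\,\eps^{p_j})$ is at least
\begin{itemize}
\item $\frac34$, if $j$ is the first index of a block;
\item $\sin\frac12-\frac14$, if $n'<n$, by \eqref{e:psi};
\item $\sin\frac\vartheta2-C_0\vartheta^2$, if $n'=n$, by \eqref{e:leib} with $d-l=a'-j\ge2$.
\end{itemize}
Each of these numbers is at least $\vartheta/6$. So \eqref{e:need} holds if $(C_0+5)c\le\ca(\vartheta c/6)^\mu$. Since $\mu<1$, this is true for all the blocks when $c$ is small enough. \qed

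\section{Proof of Proposition \ref{p:exc}}\label{a:exc}

\emph{a)} The difference $d$ of two solutions with $\eps$-admissible disturbances and the same $(u,y)$ satisfies
\[
|d_1|\le2\eps,\qquad|\dot d_1-d_2|\le2\eps,\qquad|\dot d_2-d_3|\le2\eps+|d_2|^\mu,\qquad|\dot d_3|\le5.
\]
Let $A=C\eps^{\mu/(1+\mu)}$ and $r=(A/8)^{1/\mu}$. Take $\eps$ so small that $16\eps\le A\le1$ and $8r/A\le A/20$. This is possible because $1/\mu>2$.

Suppose that $d_3(t_1)\ge A$ for some $t_1\ge1$. On $J=[t_1-A/10,t_1]$ we have $d_3\ge A/2$, hence $\dot d_2\ge A/4$ wherever $|d_2|\le r$. So, during $J$, $d_2$ crosses $[-r,r]$ at most once, in a time at most $8r/A\le A/20$. Therefore $J$ contains an interval of length $A/40$ on which $d_2$ has constant sign and $|d_2|\ge r$. Integrating $\dot d_1$ over it gives $(r-2\eps)A/40\le4\eps$, so $rA\le162\,\eps$. But $rA=8^{-1/\mu}C^{1+1/\mu}\eps$, a contradiction for large $C$.

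By symmetry, $|d_3(t)|<A$ for $t\ge1$. The estimator which returns any admissible solution compatible with $(u,y)$ thus has the claimed accuracy.

\medskip\emph{b)} We first show that there is a sequence $x_n\downarrow0$ with $k_2(x_n)>x_n^{p_3}/12$. Otherwise $k_2(x)\le x^{p_3}/12$ on some $[0,x_0]$. Choose $r_0>0$ with $4r_0^{2-\mu}\le x_0$ and $4\kappa(x_0)r_0^{1-2\mu}\le\frac16$. For $z=0$, $u=1$, $v=0$ and $w=0$, the error satisfies
\[
\dot e_1=e_2-k_1(e_1),\qquad\dot e_2=e_3+|e_2|^\mu-k_2(e_1),\qquad\dot e_3\in-k_3(e_1).
\]
Start from $(0,\eta,0)$ with $0<\eta<r_0$. The function $\dot e_2$ is continuous and $\dot e_2(0)=\eta^\mu$. As long as $e_2\le r_0$ and $\dot e_2\ge e_2^\mu/2$, we have
\[
t\le4e_2^{1-\mu},\qquad0\le e_1\le te_2\le4e_2^{2-\mu}\le x_0,\qquad|e_3|\le\kappa(x_0)t\le\frac{e_2^\mu}6,\qquad k_2(e_1)\le\frac{e_2^\mu}6.
\]
So in fact $\dot e_2\ge\frac23e_2^\mu$, and this persists until $e_2$ reaches $r_0$. As $\eta$ is arbitrarily small, stability is contradicted. This argument applies in particular when $k_2$ is proportional to $|x|^{1/3}\operatorname{sign}x$, as in \cite{BPA}, since $p_3<\frac13$.

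Now take $z=0$, $u=0$ and $w=0$, and let $\vartheta_n=\kappa(0)/(\kappa(0)+\kappa(x_n))$, which tends to $\frac12$. Let $x(t)$ be periodic, equal to $x_n$ during a fraction $\vartheta_n$ of each period and to $0$ otherwise. Where $x=0$, select the value $-\kappa(0)$ in $k_3(0)$. The selected signal has mean zero. Hence the system
\[
\dot e_3\in-k_3(x),\qquad\dot e_2=e_3-k_2(x),\qquad\dot e_1=e_2-k_1(x)
\]
has a periodic solution in which $e_3$, $e_2$ and $e_1$ have means $\vartheta_nk_2(x_n)$, $\vartheta_nk_1(x_n)$ and $0$. If the period is short enough, then $|e_1|\le x_n$. This is a solution of the observer for the noise $v=e_1-x$, which is bounded by $\eps_n=2x_n$. It satisfies $\limsup|e_3|\ge\vartheta_nx_n^{p_3}/12$. \qed

\begin{thebibliography}{99}\small
\bibitem{AAB} V. Andrieu, D. Astolfi, P. Bernard. Observer design via interconnections of second-order mixed sliding-mode/linear differentiators. \emph{Int. J. Robust Nonlinear Control}, 31, 2021. HAL: hal-02751929.
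\bibitem{APA} V. Andrieu, L. Praly, A. Astolfi. Homogeneous approximation, recursive observer design, and output feedback. \emph{SIAM J. Control Optim.}, 47:1814--1850, 2008.
\bibitem{AM} D. Astolfi, L. Marconi. A high-gain nonlinear observer with limited gain power. \emph{IEEE Trans. Automat. Control}, 60, 2015. arXiv:1501.04330.
\bibitem{BBD} J.-P. Barbot, T. Boukhobza, M. Djemai. Sliding mode observer for triangular input form. \emph{Proc. 35th IEEE Conf. Decision and Control}, 1489--1490, 1996.
\bibitem{BPA} P. Bernard, L. Praly, V. Andrieu. Observers for a non-Lipschitz triangular form. \emph{Automatica}, 82:301--313, 2017. arXiv:1711.09727.
\bibitem{BPAH} P. Bernard, L. Praly, V. Andrieu, H. Hammouri. On the triangular canonical form for uniformly observable controlled systems. \emph{Automatica}, 85, 2017. arXiv:1711.10237.
\bibitem{Bla} F. Blanchini. Set invariance in control. \emph{Automatica}, 35:1747--1767, 1999.
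\bibitem{BT} D. Boskos, J. Tsinias. Observer design for nonlinear triangular systems with unobservable linearization. arXiv:1204.3284, 2012.
\bibitem{Fil} A. F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.
\bibitem{GHO} J.-P. Gauthier, H. Hammouri, S. Othman. A simple observer for nonlinear systems, applications to bioreactors. \emph{IEEE Trans. Automat. Control}, 37:875--880, 1992.
\bibitem{Lev} A. Levant. Higher-order sliding modes, differentiation and output-feedback control. \emph{Int. J. Control}, 76:924--941, 2003.
\bibitem{LLY} A. Levant, M. Livne, X. Yu. Sliding-mode-based differentiation and its application. \emph{IFAC-PapersOnLine}, 50, 2017.
\bibitem{Mor} J. A. Moreno. Arbitrary-order fixed-time differentiators. \emph{IEEE Trans. Automat. Control}, 67, 2022. arXiv:2011.02012.
\bibitem{See} R. Seeber. Proper implicit discretization of arbitrary-order robust exact differentiators. arXiv:2404.02770, 2024. See also the author's 2023 continuous-time analysis cited there.
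\bibitem{SH} R. Seeber, H. Haimovich. Deterministically optimal robust exact differentiators of arbitrary order. arXiv:2609.15564, 2026.
\end{thebibliography}

\end{document}
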